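\documentclass[12pt]{amsart}

\title{Homological Stability for Self-Equivalences and Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\La}{\Lambda}
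\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\FIs}{\mathrm{FI}\sharp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\id}{id}
\newcommand{\bDiff}{\widetilde{\Diff}}
\newcommand\nr[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{abstract}
Let $N$ be a compact smooth manifold with virtually polycyclic fundamental group, of dimension $d=p+q$, where $2\leq p\leq q$. We prove integral homological stability, in an explicit linear range, for the homotopy self-equivalences of $N\# g(S^p\times S^q)$. For $d\geq 5$ we prove it for the diffeomorphisms and block diffeomorphisms, and in all three cases also for the groups of components. This extends the theorems of Galatius--Randal-Williams and Friedrich to odd dimensions, and the rational theorems of Berglund--Madsen to integral coefficients and non-simply connected manifolds. For these fundamental groups, it answers a question of Hambleton--S\"ozer and leads to a cancellation theorem.
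\end{abstract}

\maketitle

\section{Introduction}
The symmetries of a compact manifold $N$ can be studied at three levels, related by maps
$$\Diff_\bd(N)\to\bDiff_\bd(N)\to\cE_\bd(N)$$
from diffeomorphisms, through block diffeomorphisms, to homotopy self-equivalences. A basic problem at each level is whether the homology of the classifying space stabilizes under connected sum with products of spheres.

For diffeomorphisms, Galatius--Randal-Williams \cite{GRW} proved stability under connected sum with $S^n\times S^n$, for simply connected manifolds of dimension $2n\geq 6$. Friedrich \cite{Fr} extended this to virtually polycyclic fundamental groups. Perlmutter \cite{Pe} treated $S^p\times S^q$ when $p<q<2p-2$ and $N$ is $(q-p+2)$-connected, which forces $\dim N\geq 9$. In dimension five there is a result for $H_1$ due to Jin \cite{Jin}. Lobo Fernandes--Nadig \cite{LN} allow fundamental groups in odd dimensions, for the different operation of boundary connected sum with $S^n\times D^{n+1}$.

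For self-equivalences and block diffeomorphisms, the theorems of Berglund--Madsen \cite{BM}, Grey \cite{Gr} and Krannich \cite{Kr} are rational, and concern simply connected manifolds. Hambleton--S\"ozer \cite{HS}, building on \cite{HK}, recently related the self-equivalences of an arbitrary manifold to bordism. Their final question asks whether the resulting groups of self-equivalences are homologically stable. In this paper we prove integral stability at all three levels, for all $2\leq p\leq q$ and all virtually polycyclic fundamental groups.

\subsection{Stabilization and self-equivalences}
Let $N$ be a compact, connected, smooth $d$-manifold with non-empty boundary, not necessarily orientable. Write $d=p+q$ with $2\leq p\leq q$, and set
$$N_g=N\# g(S^p\times S^q),\qquad r=\Big\lfloor\frac{d}{p-1}\Big\rfloor\geq 2,\qquad m=\begin{cases}1&\text{if }p=q,\\ 2&\text{if }p<q.\end{cases}$$
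Let $\gamma\colon N\to\cB$ be any map, and write $\gamma$ also for its composite with the collapse $N_g\to N$. The monoid $\cE_\bd(N_g,\gamma)$ consists of the pairs $(f,H)$, where $f$ is a self-equivalence of $N_g$ and $H$ is a (Moore) homotopy from $\gamma$ to $\gamma f$, both relative to the boundary. If $\cB$ is a point we get $\cE_\bd(N_g)$, and a Postnikov section of $BO$ gives the normal structures of \cite{HS}. We add the summands along a fixed boundary component, so extension by the identity defines stabilization maps.

\begin{thma}
Suppose that $\pi_1(N)$ is virtually polycyclic, of Hirsch length $h$. Let $G_g$ denote $\cE_\bd(N_g,\gamma)$, or its group of components. Then
$$H_k(BG_g;\bZ)\to H_k(BG_{g+1};\bZ)$$
is an isomorphism for $g\geq m\,(r(k+3)+h+1)$.
\end{thma}

\subsection{Diffeomorphisms}
The same range holds for the moduli spaces of smooth manifolds, and for their mapping class groups.

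\begin{thmb}
Suppose in addition that $d\geq 5$. Then the conclusion of Theorem A holds for $G_g=\Diff_\bd(N_g)$, for $G_g=\bDiff_\bd(N_g)$, and for their groups of components.
\end{thmb}

For example, the range is $g\geq 2k+h+7$ for $S^n\times S^n$ with $n\geq4$, and $g\geq 4k+2h+14$ for $S^n\times S^{n+1}$ with $n\geq 5$. The cases of Theorem B contained in \cite{GRW,Fr,Pe} have better ranges there. Stability for the mapping class groups of certain simply connected $6$-manifolds is proved in \cite[Theorem 7.3]{Six}.

\subsection{Highly cocartesian cubes}
We do not make embedded summands disjoint. Instead, we show that the cube of classifying spaces obtained by omitting summands is highly cocartesian in homology. This property passes through fibrations, so we can check it one layer at a time.
\begin{itemize}
\item The self-equivalences acting trivially on cohomology are built from FI-modules of bounded degree. The coherence of FI-modules \cite{CE,CMNR} replaces finite generation, which is not available for infinite fundamental groups. It also gives a descent property: an automorphism which fixes some summands in homology has the same cohomological effect as one supported away from them.
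\item The group of realizable automorphisms of homology determines its own quadratic module, to which Friedrich's algebraic connectivity theorem applies. We never need to compute this group.
\item Surgery theory and Goodwillie's multiple disjunction lemma \cite{Go1} supply the remaining layers.
\end{itemize}
The passage from homotopy to block to smooth follows the pattern of Goodwillie--Klein \cite{GK}. The link between FI-homology and coset complexes appears in \cite{CMNR}, and FI-structures on the rational homotopy groups of self-equivalences were studied by Lindell--Saleh \cite{LS}.

\subsection{Applications}
In Section \ref{sec:app} we give three applications. Theorem \ref{thm:closed} answers the question of Hambleton--S\"ozer for virtually polycyclic fundamental groups; we do not settle it for other groups. Theorem \ref{thm:cancel} is a cancellation theorem for $S^p\times S^q$. Theorem \ref{thm:torelli} concerns Torelli groups, and holds for every fundamental group.

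\setcounter{tocdepth}{1}
\tableofcontents

\section{Topological and algebraic preliminaries}\label{sec:prelim}
This section contains the formal part of the argument: the cubical condition which implies stability, and a class of groups which satisfy it.

\begin{convention}
The letters $S,T,U,I,J$ denote finite sets of positive integers. We fix an integer $c\geq 2r-1$.
\end{convention}

\subsection{Good systems}
A \emph{system} $Z$ is a functor $S\mapsto Z_S$ from the poset of such sets to pointed connected spaces. For $T\subseteq S$ and a local coefficient system $\cL$ on $Z_S$, let $H_*(Z_{[T,S]};\cL)$ be the relative homology of the map
$$\hocolim_{T\subseteq U\subsetneq S}Z_U\to Z_S.$$
Equivalently, it is the homology of the total complex of the cube $U\mapsto C_*(Z_U;\cL)$, for $T\subseteq U\subseteq S$.

\begin{definition}
A system $Z$ is \emph{$(a,b)$-good in degree $i$} if $H_i(Z_{[T,S]};\cL)=0$ for all $\cL$, whenever $|T|\geq b$ and $|S-T|>ai$. It is \emph{$(a,b)$-good} if this holds for all $i$, and \emph{good} if it is $(r,c)$-good.
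\end{definition}

\begin{lemma}\label{lem:fib}
Let $F\to E\to B$ be a fibre sequence of systems.
\begin{enumerate}[\rm(i)]
\item If $F$ and $B$ are $(a,b)$-good, then so is $E$.
\item If $E$ is $(a,b)$-good, and $F$ and $B$ are $(a,b)$-good in degrees $<i$, then $B$ is $(a,b)$-good in degree $i$. In particular, $B$ is good if $F$ and $E$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T\subseteq U\subseteq U'\subseteq S$, let $E(U,U')$ be the homotopy pullback of $E_{U'}$ to $B_U$. These spaces form a diagram indexed by $\{0<1<2\}^{S-T}$, whose outer cube is $E_{[T,S]}$. It is subdivided into unit cubes $E^J$, for $T\subseteq J\subseteq S$, given by the conditions $U\subseteq J\subseteq U'$. The total complex of $E_{[T,S]}$ is therefore an iterated extension of those of the $E^J$, with $E^S$ as the final quotient. Since $E(U,U')\to B_U$ has fibre $F_{U'}$, there are Serre spectral sequences
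$$H_s\big(B_{[T,J]};H_t(F_{[J,S]};\cL)\big)\Longrightarrow H_{s+t}(E^J;\cL).$$
If $|S-T|>a(s+t)$, then $|J-T|>as$ or $|S-J|>at$. This proves (i).

For (ii), let $\cL$ be pulled back from $B_S$, and suppose that $|S-T|>ai$. The spectral sequences show that $H_{i-1}(E^J;\cL)=0$ for all $J$, and that $H_i(E^S;\cL)\cong H_i(B_{[T,S]};\cL)$. Hence the latter group is a quotient of $H_i(E_{[T,S]};\cL)=0$.
\end{proof}

Applying (i) to the Postnikov tower, we see that $Z$ is good if the systems $K(\pi_jZ,j)$ are good for all $j\geq 1$.

An \emph{FI-module} is a functor from finite sets and injections to abelian groups, and an \emph{FI-group} is defined similarly.

\begin{lemma}\label{lem:stab}
Let $Z$ be good. Suppose that each $H_k(Z;\bZ)$ extends to an FI-module on which all permutations act trivially. Then $H_k(Z_S;\bZ)\to H_k(Z_{S'};\bZ)$ is an isomorphism for $S\subseteq S'$ and $|S|\geq c+r(k+1)$.
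\end{lemma}

\begin{proof}
The group $V^k_n=H_k(Z_S)$ depends only on $n=|S|-c$, and all injections induce the same map $V^k_{n-1}\to V^k_n$. We show by induction on $k$ that this map is onto for $n\geq r(k+1)$ and bijective for $n>r(k+1)$. Taking $|T|=c$ gives a spectral sequence converging to $H_*(Z_{[T,S]})$, whose $j$-th row $E^1_{*,j}$ is the total complex of the cube $H_j(Z_U)$. Thus $E^1_{s,j}$ is a sum of $\binom ns$ copies of $V^j_{n-s}$.

Let $j<k$. The $j$-th row maps to the acyclic total complex of the constant cube on $V^j_n$. By induction this map is bijective for $s\leq n-r(j+1)$ and onto in the next degree. So $E^2_{s,j}=0$ for $s\leq n-r(j+1)$.

Now let $e\in\{0,1\}$ and $n\geq r(k+1)+e$. The differentials into $E_{e,k}$ start at $E_{e+i+1,k-i}$, for $i\geq 1$, and these groups vanish since $i+1\leq ri$. Also $H_{k+e}(Z_{[T,S]})=0$, so $E^2_{e,k}=0$. For $e=0$ this is surjectivity. For $e=1$, an element $x$ of the kernel gives a cycle $(x,0,\dots,0)$, which must be a boundary. The coordinates of a boundary have signed sum zero, so $x=0$.
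\end{proof}

\subsection{FI-modules}
An \emph{$\FIs$-module} is a functor on finite sets and partially defined injections. By \cite[Theorem 4.1.5]{CEF}, its underlying FI-module is \emph{induced}: it has the form $V_S=\bigoplus_{U\subseteq S}A_U$, and $A$ is an exact functor of the $\FIs$-module $V$. An induced module has \emph{degree} $\leq n$ if $A_U=0$ for $|U|>n$. This condition passes to subquotients and extensions of $\FIs$-modules.

Let $\cP$ be the class of FI-modules which are presented in finite degrees, and have stable degree $\leq r$ and local degree $\leq 2r-2$ in the sense of \cite{CMNR}. No finite generation is assumed. We only need the following properties.

\begin{theorem}[{\cite[\S2, Propositions 3.1--3.3]{CMNR}}]\label{thm:cmnr}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The class $\cP$ is closed under kernels, cokernels and extensions. It contains the induced modules of degree $\leq r$, and the modules with generators in degrees $\leq1$ and relations in degrees $\leq 2$.
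\item If $V\in\cP$ and $|T|=c$, then the FI-module $U\mapsto V_{T\sqcup U}$ has a finite filtration whose quotients are induced of degree $\leq r$. In particular, $V_S\to V_{S'}$ is injective for $|S|\geq c$.
\end{enumerate}
\end{theorem}

An FI-group is \emph{$\cP$-solvable} if it has a finite subnormal series of FI-subgroups whose quotients are abelian and lie in $\cP$.

\begin{lemma}\label{lem:EM}
Let $j\geq1$. The system $K(V,j)$ is good if $V$ is induced of degree $\leq rj$, or if $V\in\cP$. If $G$ is $\cP$-solvable, then $BG$ is good.
\end{lemma}

\begin{proof}
Suppose that $V$ is induced. On the subsets of a given finite set, $K(V,j)$ is a finite product of systems $Z^U$ with $|U|\leq rj$, where $Z^U_S=K(A_U,j)$ if $U\subseteq S$, and $Z^U_S$ is a point otherwise. For $T\neq S$, the homology of $Z^U_{[T,S]}$ is zero unless $S-T\subseteq U\subseteq S$. In that case $|S-T|\leq rj$, and we get the homology of $K(A_U,j)$ relative to a point, which vanishes below degree $j$. So $K(V,j)$ is $(r,0)$-good by Lemma \ref{lem:fib}. The other cases follow from Theorem \ref{thm:cmnr}(ii) and Lemma \ref{lem:fib}.
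\end{proof}

\begin{lemma}\label{lem:solv}
Let $G$ be $\cP$-solvable and $V\in\cP$. The image of a homomorphism $\kappa\colon G\to V$ lies in $\cP$, and its kernel is $\cP$-solvable. The cokernel of a homomorphism $V\to G$ with normal image is $\cP$-solvable.
\end{lemma}

\begin{proof}
Let $G=G^0\supseteq\dots\supseteq G^n=1$ be the given series. By downward induction, $G^j/G^{j+1}\to V/\kappa(G^{j+1})$ is a map in $\cP$. Its image is $\kappa(G^j)/\kappa(G^{j+1})$, and its kernel is the $j$-th quotient of the induced series on $\ker\kappa$. For the last statement, let $V^j$ be the preimage of $G^j$. By upward induction, $V^j\to G^j/G^{j+1}$ is a map in $\cP$. Its kernel is $V^{j+1}$, and its cokernel is the $j$-th quotient of the induced series on the cokernel of $V\to G$.
\end{proof}

An action of $G$ on $V\in\cP$, natural for injections, is \emph{$\cP$-nilpotent} if $V$ has a finite filtration by invariant FI-submodules in $\cP$, with trivial action on the quotients. A \emph{crossed homomorphism} is a natural map $\kappa\colon G\to V$ with $\kappa(\phi\psi)=\kappa(\phi)+\phi\kappa(\psi)$.

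\begin{lemma}\label{lem:crossed}
Let $\kappa\colon G\to V$ be a crossed homomorphism, where $G$ is $\cP$-solvable and acts $\cP$-nilpotently.
\begin{enumerate}[\rm(i)]
\item The FI-group $\kappa^{-1}(0)$ is $\cP$-solvable.
\item Let $S\subseteq S'$, with $|S|\geq c$. If the image of $v\in V_S$ lies in $\kappa(G_{S'})$, then $v\in\kappa(G_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of the filtration $V\supseteq V^1\supseteq\cdots$. The map $\bar\kappa\colon G\to V/V^1$ is a homomorphism, so its kernel $G'$ is $\cP$-solvable and its cokernel lies in $\cP$. The inductive hypothesis applies to $\kappa\colon G'\to V^1$, and gives (i).

For (ii), note that $\kappa(G)$ is the orbit of $0$ under the action $\phi*v=\phi v+\kappa(\phi)$. Theorem \ref{thm:cmnr}(ii), applied to $\coker\bar\kappa$, gives $\phi\in G_S$ with $\phi*v\in V^1_S$. The image of $\phi*v$ lies in $\kappa(G_{S'})\cap V^1_{S'}=\kappa(G'_{S'})$, so $\phi*v\in\kappa(G'_S)$ by induction.
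\end{proof}

\section{Self-equivalences}\label{sec:self}
In this section $\pi=\pi_1(N)$ is arbitrary, and $\La=\bZ\pi$.

\subsection{The setting}\label{subsec:setting}
Let $W=\#^m(S^p\times S^q)$, and let $W^\circ$ be the complement of an open disc. It deformation retracts to a wedge $Y$ of $2m$ spheres. Choose a disc $O\subset\bd N$ and a base point $x_0\in\bd O$, and put $\bd_0=\bd N-\operatorname{int}O$. In a chart of $\bd N$ in which $O$ is a half-space, choose disjoint round half-discs $O_1,O_2,\ldots\subset O$, centred on $\bd O$ and converging to $x_0$. Define $N_S$ by attaching a copy $W_i^\circ$ of $W^\circ$ along $O_i$, for each $i\in S$. Then $N_S\cong N_{m|S|}$. We may assume that $\gamma$ is constant near $O$ and this chart, and on each $W_i^\circ$. Extension by the identity makes the classifying spaces in Theorems A and B into systems.

An injection $\sigma\colon T\to S$ gives an embedding $N_T\to N_S$: move each $O_i$ to $O_{\sigma(i)}$ by translations and dilations in the chart, and use isotopy extension. The embedding is well-defined up to isotopy, since ordered configuration spaces of $\mathbb R^{d-1}$ are simply connected. Hence the homotopy and homology groups of our systems are FI-groups. The embedding given by a permutation is a diffeomorphism whose restriction to the boundary is isotopic to the identity. After adding a collar, it therefore acts by an inner automorphism. In particular, permutations act trivially on the homology of the classifying spaces, as Lemma \ref{lem:stab} requires.

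\subsection{Freeing a disc in the boundary}
Write $\cE_S=\cE_\bd(N_S,\gamma)$. Let $\cF_S$ be the larger monoid in which $f$ and $H$ are only required to be fixed on $\bd_0\cup\bigcup_{i\notin S}O_i$. This is again a functor of $S$. The fixed subspace deformation retracts to $\bd_0$, so $\cF_S$ is equivalent to the monoid of self-equivalences of
$$X_S=N\vee\bigvee_{S}Y$$
relative to $\bd_0$ and over $\cB$. In this model, stabilization is the wedge with the identity, and permutations act by permuting the summands.

Let $\Phi_S$ be the homotopy fibre of $\gamma\colon X_S\to\cB$, and let $D_S$ be the $(d-1)$-disc complementary to $\bd_0$ in $\bd N_S$. Restriction to $D_S$ gives a fibre sequence $\cE_S\to\cF_S\to\cD_S$, as in Barcus--Barratt \cite{BB}. Here $\cD_S\simeq\Omega^{d-1}\Phi_S$ is the space of maps $D_S\to X_S$ relative to $\bd D_S$ and over $\cB$. The set $\pi_0\cD_S$ is a torsor under $\pi_{d-1}\Phi_S$, and the class $\omega_S$ of the inclusion satisfies
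$$\omega_S=\omega_\emptyset+\sum_{i\in S}[\bd W^\circ_i].$$
It follows that $\kappa(\phi)=\phi\omega_S-\omega_S$ is natural for injections. It is a crossed homomorphism, and we have an exact sequence, natural for injections,
\begin{equation}\label{eq:les}
\cdots\to\pi_{j+1}\cF\to\pi_{d+j}\Phi\to\pi_j\cE\to\cdots\to\pi_0\cE\to\pi_0\cF\xrightarrow{\ \kappa\ }\pi_{d-1}\Phi.
\end{equation}

The advantage of $X_S$ is that its summands can be collapsed. A partial injection $\sigma$ from $S$ to $S'$ gives a map $X_\sigma\colon X_S\to X_{S'}$ over $\cB$. For a self-map $f$ of $X_S$, define a self-map $\sigma_*f$ of $X_{S'}$ as follows. It is $X_\sigma f|_N$ on $N$, it is $X_\sigma f|_{Y_i}$ on $Y_{\sigma(i)}$, and it is the inclusion on the other summands. This construction is functorial in $\sigma$ and preserves the identity map, although it does not preserve composition. It applies equally to maps over $\cB$, and to maps from $X_S$ to its Postnikov sections $P_jX_S$, based at the canonical map $c_j$.

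\begin{lemma}\label{lem:degree}
For $j\geq2$, the $\FIs$-modules $\pi_jX$ and $\pi_j\Phi$ have degree $\leq (j-1)/(p-1)$. The $\FIs$-modules $H^i(X,\bd_0;\pi_{i+j}X)$, for $j\geq 0$ and $i+j\geq2$, and $\pi_j\cF$, for $j\geq1$, have degree $\leq(d+j-2)/(p-1)$.
\end{lemma}

\begin{proof}
The homotopy fibre of the retraction $X_S\to N$ is $\bigvee_S\Sigma A$, where $\Sigma A=(\Omega N)_+\wedge Y$ and $A$ is $(p-2)$-connected. By the Hilton--Milnor theorem, its $j$-th homotopy group is a sum of groups $\pi_j(\Sigma A^{\wedge n})$. Such a term involves at most $n$ wedge summands, and vanishes unless $n(p-1)<j$. This gives the first statement, since $\pi_*\cB$ is independent of $S$.

The cohomology group is the sum of $H^i(N,\bd_0;\pi_{i+j}X_S)$, which vanishes for $i\geq d$, and $\bigoplus_S\widetilde H^i(Y;\pi_{i+j}X_S)$. The second term has degree at most $1+(q+j-1)/(p-1)$, which is the required bound. The Postnikov tower of $X_S$ now gives the same bound for $\pi_j\Map_{\bd_0}(X_S,X_S)$. It follows for $\pi_j\cF$, since $\pi_{j+1}\Map_{\bd_0}(X_S,\cB)$ has degree $\leq1$.
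\end{proof}

\begin{proposition}\label{prop:identity}
Let $\cE^0_S$ be the identity component of $\cE_S$. Then $B\cE^0$ is good. Moreover, $\pi_1\cE$ and the kernel of $\pi_0\cE\to\pi_0\cF$ lie in $\cP$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:degree}, the modules $\pi_1\cF$, $\pi_2\cF$, $\pi_d\Phi$ and $\pi_{d+1}\Phi$ lie in $\cP$. The second statement follows from \eqref{eq:les}. For $j\geq 2$, the $j$-th homotopy groups of $B\cF^0$ and of the connected fibre of $B\cE^0\to B\cF^0$ are $\pi_{j-1}\cF$ and $\pi_{d+j-1}\Phi$. Both are induced of degree $\leq r+j-2\leq rj$. The fundamental group of the fibre is the image of $\pi_1\cF\to\pi_d\Phi$, which lies in $\cP$. Now apply Lemmas \ref{lem:EM} and \ref{lem:fib}.
\end{proof}

\subsection{Torelli groups and descent}
For maps $\phi,\psi\colon X_S\to X_S$ fixing $\bd_0$, write $\phi\sim\psi$ if they induce the same map on the fundamental groupoid with object set $\bd_0$, and on $H^*(X_S,\bd_0;A)$ for every $\La$-module $A$. We call $\phi$ a \emph{Torelli map} if $\phi\sim\id$. Such a map is a homotopy equivalence, by Whitehead's theorem. Torelli maps are preserved by all the operations $\sigma_*$.

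\begin{definition}
Let $\Gamma$ be an FI-group with a natural homomorphism to the group of homotopy classes of self-equivalences of $X_S$ relative to $\bd_0$. Let $\cT\subseteq\Gamma$ be the preimage of the Torelli classes. We call $\Gamma$ \emph{tame} if:
\begin{enumerate}
\item[(T1)] $\cT$ is $\cP$-solvable;
\item[(T2)] whenever $S\subseteq S'$, $|S|\geq c$, and $\phi\in\Gamma_{S'}$ satisfies $\phi\sim\psi\vee\id$ for a self-equivalence $\psi$ of $X_S$, then $\phi$ is congruent modulo $\cT_{S'}$ to the image of an element of $\Gamma_S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
Let $\Gamma$ be tame, and let $\kappa\colon\Gamma\to V$ be a crossed homomorphism such that $\cT$ acts $\cP$-nilpotently on $V$. Then $\kappa^{-1}(0)$ is tame.
\end{lemma}

\begin{proof}
Lemma \ref{lem:crossed}(i) gives (T1). For (T2), suppose that $\kappa(\phi)=0$, and choose $\phi_0\in\Gamma_S$ with image $\tau\phi$, where $\tau\in\cT_{S'}$. Then $\kappa(\phi_0)$ has image $\kappa(\tau)$. By Lemma \ref{lem:crossed}(ii), $\kappa(\phi_0)=\kappa(\tau_0)$ for some $\tau_0\in\cT_S$. Hence $\kappa(\tau_0^{-1}\phi_0)=0$, as required.
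\end{proof}

\begin{lemma}\label{lem:Ftame}
The FI-group $\pi_0\cF$ is tame.
\end{lemma}

\begin{proof}
For (T2), restrict $\phi$ to $X_S$ and compose with the retraction $X_{S'}\to X_S$. The result $\phi_0$ satisfies $\phi_0\sim\psi$, so it is an equivalence and $\phi_0\vee\id\sim\phi$.

For (T1), first let $\cB$ be a point. Let $\cT^j_S$ consist of the Torelli classes $\phi$ with $c_j\phi\simeq c_j$ relative to $\bd_0$. Then $\cT^1=\cT$ and $\cT^d=1$. For $j\geq 2$, obstruction theory gives a transitive action of $H^j(X_S,\bd_0;\pi_jX_S)$ on the set $A^j_S$ of components of $\Map_{\bd_0}(X_S,P_jX_S)$ lying over $[c_{j-1}]$. The action and the base point $[c_j]$ are compatible with all $\sigma_*$. So $A^j$ is a quotient $\FIs$-module, of degree $\leq r$ by Lemma \ref{lem:degree}.

Define $\delta\colon\cT^{j-1}\to A^j$ by $\delta(\phi)=[c_j\phi]$. If $[c_j\phi]=x\cdot[c_j]$ and $[c_j\psi]=y\cdot[c_j]$, then
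$$[c_j\phi\psi]=\psi^*x\cdot[c_j\psi]=(x+y)\cdot[c_j],$$
since $\psi$ is a Torelli map. Hence $\delta$ is a homomorphism with kernel $\cT^j$. It commutes with all $\sigma_*$, so its image is an $\FIs$-submodule of $A^j$, and lies in $\cP$.

For general $\cB$, the same argument applies to the Torelli classes with $\gamma\phi\simeq\gamma$ relative to $\bd_0$, because this condition is preserved by the $\sigma_*$. It remains to consider the kernel of forgetting the homotopy, which is the cokernel of
$$\pi_1\Map_{\bd_0}(X_S,X_S)\to\pi_1\Map_{\bd_0}(N,\cB)\times\big(\pi_1\Map_\bullet(Y,\cB)\big)^S.$$
The source lies in $\cP$. The first factor of the target is solvable, by the Postnikov tower of $\cB$, and is independent of $S$. The second is induced of degree $\leq 1$. Now apply Lemma \ref{lem:solv}.
\end{proof}

The next lemma is a functorial form of a classical nilpotence argument (compare Dror--Zabrodsky \cite{DZ}).

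\begin{lemma}\label{lem:nilp}
The Torelli subgroup of $\pi_0\cF$ acts $\cP$-nilpotently on $\pi_{d-1}\Phi$.
\end{lemma}

\begin{proof}
Consider the category with objects $X_S$ generated by the maps $X_\sigma$ and the Torelli maps. Call a functor from it to abelian groups \emph{nilpotent} if it has a finite filtration by subfunctors, such that Torelli maps act trivially on the quotients. This class is closed under subquotients, extensions, tensor and torsion products. By the Serre spectral sequence, it is also closed under $V\mapsto H_i(K(V,j))$.

Taking injective coefficient modules shows that Torelli maps act trivially on $H_*(X_S,\bd_0;\La)$. They fix $\bd_0$, so the homology groups of the universal covers $\widetilde X_S$ are nilpotent functors. We now ascend the Whitehead tower. If the $(j-1)$-connected cover has nilpotent homology, then $\pi_jX$ is nilpotent by the Hurewicz theorem. The $j$-connected cover fibres over it with fibre $K(\pi_jX,j-1)$, so it too has nilpotent homology.

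Thus $\pi_{d-1}X$ is nilpotent. Pull its filtration back to $\pi_{d-1}\Phi$. The kernel of $\pi_{d-1}\Phi\to\pi_{d-1}X$ is a quotient of $\pi_d\cB$, on which the action is trivial. All the terms are $\FIs$-submodules of $\pi_{d-1}\Phi$, and hence lie in $\cP$.
\end{proof}

\begin{proposition}\label{prop:tame}
The FI-group $\pi_0\cE$ is tame.
\end{proposition}

\begin{proof}
Its image $\kappa^{-1}(0)\subseteq\pi_0\cF$ is tame by the last three lemmas. The kernel lies in $\cP$ by Proposition \ref{prop:identity}.
\end{proof}

\section{Hyperbolic frames}\label{sec:frames}
We now study the quotient of a tame group by its Torelli subgroup.

\subsection{The intersection form}
Give $\La$ the involution twisted by the orientation character, and let $\ep=(-1)^{pq}$. Let $\lambda$ be the $\La$-valued intersection pairing, which is antilinear in the first variable. If $p=q$, put $R=\La$ and $V_S=H_p(N_S;\La)$. If $p<q$, put
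$$R=\La\times\La,\quad\overline{(\alpha,\beta)}=(\bar\beta,\bar\alpha),\qquad V_S=H_p(N_S;\La)\times H_q(N_S;\La),$$
and $\lambda((x,y),(x',y'))=(\lambda(y,x'),\lambda(x,y'))$. In both cases $\lambda$ is an $\ep$-hermitian form on the right $R$-module $V_S$. Self-equivalences relative to the boundary preserve it, up to their action on $\pi$.

Each $W_i^\circ$ contributes an orthogonal summand $H_i$, with a basis $e_i,f_i$ of isotropic vectors such that $\lambda(e_i,f_i)=1$. For $p<q$, let $(a,b)$ and $(a',b')$ be the classes of the spheres in the two summands of $W_i$. We then take $e_i=(a,\ep b')$ and $f_i=(a',b)$. This is the reason for adding two summands at a time.

For $j<d$, the map $H^j(N_S,\bd;A)\to H^j(N_S,\bd_0;A)$ is injective. By Poincar\'e duality, Torelli maps fixing the boundary therefore act trivially on $V_S$.

\begin{lemma}\label{lem:PD}
Suppose that $S\subseteq S'$, and that $\phi\in\cE_\bd(N_{S'})$ fixes $e_i$ and $f_i$ for $i\in S'-S$. Let $\psi$ be the composite of $\phi|_{X_S}$ with the retraction to $X_S$. Then $\phi\sim\psi\vee\id$, and $\psi$ is a homotopy equivalence.
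\end{lemma}

\begin{proof}
The two maps agree on the fundamental groupoid. The group $H^*(X_{S'},\bd_0;A)$ is the sum of $H^*(X_S,\bd_0;A)$ and a copy of $A$ for each new sphere $z$. Since $\phi$ fixes $[z]\in H_*(X_{S'};\La)$, the map $\phi^*$ commutes with restriction to $z$. The summand belonging to $z$ consists of the images of a class $z^*\in H^*(X_{S'},\bd_0;\La)$ under the maps $\La\to A$. Up to sign, $z^*$ is the image of the Poincar\'e dual of the sphere complementary to $z$. So $\phi^*$ fixes $z^*$, because $\phi$ has degree one. Hence $\phi^*=\psi^*\oplus\id$. It follows that $\psi^*$ is an isomorphism for all $A$, so $\psi$ is an equivalence.
\end{proof}

\subsection{Realizable transvections}
For $i\neq j$, push $W_i^\circ$ and $W_j^\circ$ into the interior and join them by any thickened arc. This gives a copy of $(W\# W)^\circ$ in $N_S$, and a diffeomorphism supported in such a copy is called \emph{elementary}. We call a tame FI-group $\Gamma$ \emph{admissible} if its structure map factors naturally through $\pi_0\cE_\bd(N_S)$, and its image there contains the elementary diffeomorphisms.

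Fix an admissible $\Gamma$, and let $\Gamma_\infty$ and $V_\infty$ be the colimits over inclusions. An automorphism of $V_\infty$ is \emph{realized} if it is induced by an element of $\Gamma_\infty$ acting trivially on $\pi$. If $\lambda(u,u)=\lambda(u,x)=0$ and $t+\ep\bar t=\lambda(x,x)$, we have the Eichler transvection
$$E(u;x,t)v=v+x\lambda(u,v)-\ep u\lambda(x,v)-\ep ut\lambda(u,v).$$
Direct substitution gives the following identities, where $u'$ is isotropic and orthogonal to $u$ and $x$:
\begin{align}
E(u;x,t)E(u;y,s)&=E(u;x+y,t+s+\lambda(x,y)),\label{eq:E1}\\
E(u\bar a;x,t)&=E(u;xa,\bar ata),\label{eq:E2}\\
E(u;x,t)E(u';x,t)&=E(u+u';x,t)E(u;\ep u't,0).\label{eq:E3}
\end{align}
We will also use two observations.

\nr{(a)} \emph{If $i\neq j$, $u\in\{e_i,f_i\}$, $u'\in\{e_j,f_j\}$ and $a\in R$, then $E(u;u'a,0)$ is realized.} By \eqref{eq:E1} we may take $a$ to be a group element in one factor of $R$. Join $W_i^\circ$ to $W_j^\circ$ by an arc representing this element. For suitably labelled and oriented spheres, the transvection is then given by $a_1\mapsto a_1+a_2$, $b_2\mapsto b_2-b_1$ on the homology of a copy of $\#^2(S^p\times S^q)$. This map is induced by a diffeomorphism fixing a disc. For $p<q$, use a handle slide in $\natural^2(S^p\times D^{q+1})$. For $p=q$ this is a special case of Wall's realization theorems \cite{Wa1,Wa2}.

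\nr{(b)} \emph{Let $(u,v)$ and $(x,y)$ be mutually orthogonal pairs of isotropic vectors, with $\lambda(u,v)=\lambda(x,y)=1$. Then some word in $E(v;\ep x,0)$ and $E(u;y,0)$ carries $(u,v)$ to $(x,y)$.} Indeed, these act on $\bZ u\oplus\bZ x$ by $u\mapsto u+x$ and $x\mapsto x-u$, and dually on $\bZ v\oplus\bZ y$. So they generate $SL_2(\bZ)$. Note that they fix the orthogonal complement of the four vectors.

\medskip
Let $\Delta$ be the set of pairs $(x,t)$ such that $E(e_i;x,t)$ is realized for some $i$ with $x\perp H_i$. Conjugation by the words in (b), which are realized by (a) for pairs in distinct $H_j$, shows that $E(e_i;x,t)$ and $E(f_i;x,t)$ are then realized for \emph{every} such $i$. Put
$$\Theta=\{t\mid(0,t)\in\Delta\},\qquad V'_S=\{x\in V_S\mid(x,t)\in\Delta\text{ for some }t\},$$
and define $\mu\colon V'_S\to R/\Theta$ by $\mu(x)=t$.

\begin{lemma}\label{lem:quad}
The set $\Theta$ is a form parameter in the sense of Bak \textup{\cite{Bak}}, and $(V'_S,\lambda,\mu)$ is a quadratic module in which the $H_i$, $i\in S$, are hyperbolic planes. The group $\Gamma_S$ preserves $V'_S$ and the zero set of $\mu$.
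\end{lemma}

\begin{proof}
By \eqref{eq:E1}, $\Delta$ is a group under $(x,t)(y,s)=(x+y,t+s+\lambda(x,y))$. Let $(x,t)\in\Delta$ and $a\in R$, and choose $i\neq j$ with $x\perp H_i\oplus H_j$. The realized map $E(f_j;\ep e_i\bar a,0)$ fixes $x$ and sends $e_j$ to $e_j+e_i\bar a$. So $E(e_j+e_i\bar a;x,t)$ is realized. By \eqref{eq:E3} and (a), so is $E(e_i\bar a;x,t)$. Hence $(xa,\bar ata)\in\Delta$ by \eqref{eq:E2}.

By (a), $\Delta$ contains $(e_ia,0)$ and $(f_ia,0)$. The commutator of $(e_i,0)$ and $(f_ia,0)$ is $(0,a-\ep\bar a)$. Thus $\Theta$ is a subgroup between $\{a-\ep\bar a\}$ and $\{t\mid t+\ep\bar t=0\}$, with $\bar a\Theta a\subseteq\Theta$. We also have $\mu(xa)=\bar a\mu(x)a$ and $\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y)$. Finally, if $\phi\in\Gamma_S$ and $i\notin S$, then $\phi E(e_i;x,t)\phi^{-1}=E(e_i;\phi x,\phi_*t)$.
\end{proof}

\subsection{The complex of frames}
A \emph{hyperbolic pair} in $V'_S$ is a pair $(x,y)$ with $\mu(x)=\mu(y)=0$ and $\lambda(x,y)=1$. A \emph{$J$-frame} is a family of mutually orthogonal hyperbolic pairs indexed by $J$. Let $K_S$ be the simplicial complex of finite sets of mutually orthogonal hyperbolic pairs.

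Friedrich \cite[Theorem 3.4]{Fr} proved that, for any quadratic $R$-module with $g$ hyperbolic summands, the poset of ordered frames is $\lfloor(g-\operatorname{usr}(R)-3)/2\rfloor$-connected. Here $\operatorname{usr}$ is the unitary stable rank. For every form parameter it exceeds the absolute stable rank by at most one \cite[Remark 6.4]{MK}. The absolute stable rank is computed factorwise in a product. For a virtually polycyclic group $\pi$ of Hirsch length $h$, that of $\bZ\pi$ is at most $h+2$ \cite[Theorem 7.3]{CS}.

\begin{convention}
For the rest of this section, $\pi$ is virtually polycyclic and $c=2r+h+1\geq h+5$.
\end{convention}

Ordering the vertices makes $K_S$ a retract of the poset of ordered frames. Therefore
\begin{equation}\label{eq:conn}
K_S\text{ is }\lfloor(|S|-c-1)/2\rfloor\text{-connected.}
\end{equation}

\begin{lemma}\label{lem:trans}
Let $J\subseteq S$ with $|S-J|\geq c$. Then $\Gamma_S$ acts transitively on the $J$-frames in $V'_S$. The stabilizer of the standard frame $(e_j,f_j)_{j\in J}$ is generated by $\cT_S$ and the image of $\Gamma_{S-J}$.
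\end{lemma}

\begin{proof}
The second statement follows from Lemma \ref{lem:PD} and (T2). For the first, we adapt \cite[Proposition 3.3]{GRW}. Suppose that $J=\{i\}$, and let $(x,y)$ be adjacent to $(e_i,f_i)$ in $K_S$. By (b) and the definition of $\Delta$, an element of some $\Gamma_{S'}$ carries $(e_i,f_i)$ to $(x,y)$ and fixes $e_j,f_j$ for $j\notin S$. By the second statement, it acts as an element of $\Gamma_S$. Hence the orbit of $(e_i,f_i)$ is closed under adjacency, and $K_S$ is connected by \eqref{eq:conn}.

In general, first move the $i$-th pair to $(e_i,f_i)$. The other pairs then lie in $V'_{S-\{i\}}$, and we use induction.
\end{proof}

\begin{proposition}\label{prop:adm}
If $\Gamma$ is admissible, then $B\Gamma$ is good.
\end{proposition}

\begin{proof}
By (T1) and Lemmas \ref{lem:EM} and \ref{lem:fib}, it is enough to treat $\bar\Gamma=\Gamma/\cT$. Its stabilization maps are injective. Let $T\subsetneq S$ with $|T|\geq c$, and put $k=|S-T|$ and $l=\lceil k/2\rceil$. The homotopy fibre of
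$$\hocolim_{T\subseteq U\subsetneq S}B\bar\Gamma_U\to B\bar\Gamma_S$$
is the homotopy colimit of the sets $\bar\Gamma_S/\bar\Gamma_U$. By Lemma \ref{lem:trans}, this is the simplicial complex $K'$ whose simplices are the $J$-frames, for $\emptyset\neq J\subseteq S-T$. We claim that $K'$ is $(l-2)$-connected. Then the relative homology vanishes in degrees $<k/2$, which suffices since $r\geq2$.

Forget the indices, and consider the resulting map from the $(l-1)$-skeleton of $K'$ to that of $K_S$. By \eqref{eq:conn}, the target is $(l-2)$-connected. Take a simplex with $n\leq l$ vertices. By Lemma \ref{lem:trans}, its link in $K_S$ is isomorphic to $K_{S-J}$ with $|J|=n$. So its link in the skeleton is $(l-n-2)$-connected. The preimage of the closed simplex is the chessboard complex of partial matchings between $n$ vertices and $k$ indices. This is $(n-2)$-connected because $k\geq 2n-1$ \cite[Theorem 1.1]{BLVZ}. These are the three hypotheses of Quillen's theorem \cite[Theorem 9.1]{Qu}, which shows that the source is $(l-2)$-connected.
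\end{proof}

\begin{remark}
The hypothesis on $\pi$ is used only in \eqref{eq:conn}. Our results therefore hold whenever $\bZ\pi$ has absolute stable rank at most $h+2$.
\end{remark}

\section{The proof of Theorem A}\label{sec:A}
Take $c=2r+h+1$. The map $\gamma$ is null-homotopic on the copy of $(W\#W)^\circ$ supporting an elementary diffeomorphism. After a homotopy relative to the boundary it is constant there, so the diffeomorphism lifts to $\cE_S$. Hence $\pi_0\cE$ is admissible by Proposition \ref{prop:tame}, and $B\pi_0\cE$ is good by Proposition \ref{prop:adm}. Proposition \ref{prop:identity} and the fibre sequence
$$B\cE^0\to B\cE\to B\pi_0\cE$$
show that $B\cE$ is good.

By Lemma \ref{lem:stab}, the map $H_k(BG_g)\to H_k(BG_{g+m})$ is an isomorphism when $g$ is divisible by $m$ and
$$g/m\geq c+r(k+1)=r(k+3)+h+1.$$
This completes the proof for $m=1$. For $m=2$, apply the same result to $N_1$ to cover odd $g$. In the stated range, any two consecutive stabilization maps now have bijective composite. Hence each of them is bijective. \qed

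\section{The proof of Theorem B}\label{sec:B}
In this section $d\geq5$ and $\cB$ is a point. The group $\pi$ is arbitrary until the last subsection.

\subsection{Surgery}
We use the surgery exact sequence \cite[Chapter 10]{Wa3}, which is natural for codimension zero embeddings. The groups $\operatorname{Wh}(\pi)$ and $L^s_*(\La)$ are constant FI-modules. Let $\cN^j_S=[\Sigma^j(N_S/\bd),G/O]$, a group under Whitney sum. The terms $H^*(N_S,\bd;\pi_*(G/O))$ of its Atiyah--Hirzebruch spectral sequence are induced of degree $\leq1$, and Torelli maps act trivially on them. So $\cN^j\in\cP$, and the Torelli subgroup of $\pi_0\cE$ acts $\cP$-nilpotently on it.

\begin{lemma}\label{lem:surgery}
The image $\Gamma^3$ of $\pi_0\Diff_\bd(N_S)$ in $\pi_0\cE_S$ is admissible.
\end{lemma}

\begin{proof}
We start from Proposition \ref{prop:tame} and apply Lemma \ref{lem:step} three times.

\nr{Step 1:} Whitehead torsion is a crossed homomorphism $\kappa_1\colon\pi_0\cE\to\operatorname{Wh}(\pi)$, and Torelli maps act trivially on the target. So $\Gamma^1=\kappa_1^{-1}(0)$ is tame.

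\nr{Step 2:} The normal invariant $\kappa_2\colon\Gamma^1\to\cN^0$ satisfies $\kappa_2(\phi\psi)=\kappa_2(\phi)+(\phi^{-1})^*\kappa_2(\psi)$, see \cite{MTW}. So $\Gamma^2=\kappa_2^{-1}(0)$ is tame.

\nr{Step 3:} The simple structures with trivial normal invariant form the orbit of the identity under $L^s_{d+1}(\La)$. This orbit is identified with $\coker(\cN^1\to L^s_{d+1}(\La))\in\cP$. Wall realization satisfies $\phi\circ(x\cdot s)=\phi_*x\cdot(\phi\circ s)$. Hence sending $\phi\in\Gamma^2$ to its class in the structure set is a crossed homomorphism $\kappa_3$ to this cokernel, on which Torelli maps act trivially. By the $s$-cobordism theorem, $\kappa_3^{-1}(0)=\Gamma^3$. So $\Gamma^3$ is tame, and it contains the elementary diffeomorphisms.
\end{proof}

Let $\cS_S$ be the identity component of $\cE_S/\bDiff_\bd(N_S)$. For $j\geq1$, the group $\pi_j\cS_S$ is the simple structure group of $N_S\times D^j$ relative to the boundary. The exact sequence
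$$\cN^{j+1}\to L^s_{d+j+1}(\La)\to\pi_j\cS\to\cN^j\to L^s_{d+j}(\La)$$
shows that $\pi_1\cS$ is $\cP$-solvable and that $\pi_j\cS\in\cP$ for $j\geq2$. Hence $\cS$ is good.

\subsection{Concordances}
Let $C(M)$ denote the group of smooth concordances of a compact manifold $M$. Recall that a cube is \emph{$n$-cartesian} if the map from its initial vertex to the homotopy limit of the other vertices is $n$-connected. The term \emph{$n$-cocartesian} is dual. We use three facts from \cite[Proposition 1.8 and Theorem 2.6]{Go2}.
\begin{itemize}
\item A composite of $n$-cartesian maps of cubes is $n$-cartesian.
\item If a composite is $n$-cartesian and the second map is $(n+1)$-cartesian, then the first map is $n$-cartesian.
\item A $k$-cube, all of whose faces are $0$-cartesian, is $(k-1)$-cocartesian.
\end{itemize}

Attach $k\geq1$ disjoint handles, of indices $n_1,\dots,n_k\geq3$, to $\bd M$. Consider the $k$-cube of spaces $BC(-)$ obtained by attaching subsets of them. Its fibres in the first direction are the spaces of concordance embeddings of the first cocore, which are connected by Hudson's theorem. Goodwillie's multiple disjunction lemma \cite[Theorem D]{Go1}, together with Morlet's lemma for $k=1$, says that the cube of these spaces is $\sum(n_i-2)$-cartesian (see \cite[\S2]{GKK} for this formulation). Hence our $k$-cube is $k$-cartesian.

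\begin{lemma}\label{lem:conc}
For $j\geq0$, the system $BC(N_S\times D^j)$ is $(1,0)$-good.
\end{lemma}

\begin{proof}
Suppose that $n$ of the $k$ handles above are instead trivially attached $2$-handles. We claim that the cube is $(k-n)$-cartesian. Regard it as a map of cubes, in the direction of one $2$-handle, and follow it by the attachment of a cancelling $3$-handle. The composite is an equivalence, and the second map is $(k-n+1)$-cartesian by induction on $n$. This proves the claim.

Now $W_i^\circ\times D^j$ is added by attaching $m$ trivial $p$-handles, followed by $m$ handles of index $q\geq3$. Adding the handles one at a time subdivides any cube $[T,S]$ of our system into cubes of the kind just considered. So it is $0$-cartesian. The same holds for its faces, and hence it is $(|S-T|-1)$-cocartesian.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $Q(M)=\bDiff_\bd(M)/\Diff_\bd(M)$. The system $Q_S=Q(N_S)$ is $(1,0)$-good, and $\pi_1Q\in\cP$.
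\end{lemma}

\begin{proof}
The spaces $Q(M)$ are connected. Compare the fibration $\Diff_\bd(M\times D^1)\to C(M)\to\Diff_\bd(M)$ with its block analogue, whose total space is contractible. This gives a natural fibre sequence
$$Q(M\times D^1)\to BC(M)\to Q(M).$$
By Lemmas \ref{lem:conc} and \ref{lem:fib}(ii), and induction on $i$, all the systems $Q(N_S\times D^j)$ are $(1,0)$-good in degree $i$.

The group $\pi_1Q_S$ is a quotient of $\pi_0C(N_S)$, which is abelian. Indeed, by the case $k=1$ above, every class is supported near a $2$-dimensional spine, and two such spines can be made disjoint since $d\geq5$. So $\pi_1Q=H_1(Q)$. Consider the spectral sequence used in Lemma \ref{lem:stab}, with $T=\emptyset$. Its bottom row is acyclic for $S\neq\emptyset$. Hence $E^2_{0,1}=0$ for $|S|>1$, and $E^2_{1,1}=0$ for $|S|>2$. These are the FI-homology groups of $H_1(Q)$ which detect generators and relations \cite{CE}. Now apply Theorem \ref{thm:cmnr}(i).
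\end{proof}

\begin{proposition}\label{prop:kernel}
Let $G_S$ be $\Diff_\bd(N_S)$ or $\bDiff_\bd(N_S)$, and let $G'_S$ be the kernel of $G_S\to\Gamma^3_S$. Then $BG'$ and $B\pi_0G'$ are good.
\end{proposition}

\begin{proof}
The map $BG'\to B\cE^0$ has a connected fibre $F$. In the block case $F=\cS$, and in the smooth case there is a fibre sequence $Q\to F\to\cS$. So $F$ is good, and $BG'$ is good by Proposition \ref{prop:identity}.

In the smooth case, $\pi_1F$ is an extension of $\pi_1\cS$ by $\coker(\pi_2\cS\to\pi_1Q)\in\cP$. Thus $\pi_1F$ is $\cP$-solvable in both cases. Since $\pi_1\cE\in\cP$, the group $\pi_0G'=\coker(\pi_1\cE\to\pi_1F)$ is $\cP$-solvable by Lemma \ref{lem:solv}. Now apply Lemma \ref{lem:EM}.
\end{proof}

\subsection{Completion of the proof}
Let $\pi$ be virtually polycyclic and $c=2r+h+1$. Then $B\Gamma^3$ is good, by Lemma \ref{lem:surgery} and Proposition \ref{prop:adm}. By Proposition \ref{prop:kernel} and Lemma \ref{lem:fib}, so are $BG$ and $B\pi_0G$. Theorem B now follows from Lemma \ref{lem:stab}, exactly as in Section \ref{sec:A}. \qed

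\section{Applications and further questions}\label{sec:app}

\subsection{Self-equivalences of closed manifolds}
Let $M$ be a closed, connected, smooth $d$-manifold, and let $\gamma\colon M\to P_\ell(BO)$ be induced by the stable normal bundle. Following \cite{HS}, let $\Aut_\bullet(M\la\ell\ra)$ be the group of components of the space of pairs $(f,H)$. Here $f$ is a based self-equivalence of (twisted) degree one, and $H$ is a based homotopy from $\gamma$ to $\gamma f$. The final question of \cite{HS} concerns the case $p=q=\ell$ of the next result.

\begin{theorem}\label{thm:closed}
Let $M_g=M\#g(S^p\times S^q)$. If $\pi_1(M)$ is virtually polycyclic of Hirsch length $h$, then
$$H_k(\Aut_\bullet(M_g\la\ell\ra);\bZ)\to H_k(\Aut_\bullet(M_{g+1}\la\ell\ra);\bZ)$$
is an isomorphism for $g\geq m\,(r(k+3)+h+1)$.
\end{theorem}

\begin{proof}
Let $N$ be the complement of an open disc $D$ around the base point $y_0$, with $\gamma$ constant near $D$. Put $M_S=N_S\cup D$. Since $W$ is stably parallelizable, our extension of $\gamma$ is the normal map of $M_S$. Here $\bd_0$ is a disc, so $\omega_S$ is the class in $\pi_{d-1}\Phi_S$ of the boundary sphere. Let $\eta$ be the suspended Hopf map, and let $t_S\in\pi_0\cE_S$ be the image of $\omega_S\circ\eta$ in \eqref{eq:les}.

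\nr{Step 1:} \emph{The map $\pi_0\cE_S\to\Aut_\bullet(M_S\la\ell\ra)$ is onto, with kernel generated by $t_S$.}
Fixing $y_0$ is equivalent to fixing $D$. So the homotopy fibre over $(f,H)$ of the map of spaces is the space of lifts of $f|\colon N_S\to M_S$ to $N_S$, relative to the boundary. Any such lift is an equivalence, by the five lemma with coefficients in $\La$. The homotopy fibre $\Psi_y$ of $N_S\to M_S$ over $y$ is $(d-2)$-connected. Its suspension is $S^d\wedge P(y,y_0)_+$, where $P(y,y_0)$ is the space of paths in $M_S$. The only obstruction to a lift lies in $H^d(N_S,\bd;\La)\cong\bZ$, and it equals $\deg f-1=0$. This gives surjectivity.

The map $\Psi_y\to\Omega^\infty\Sigma^\infty\Psi_y$ is $(2d-3)$-connected. Since $d\geq4$, we may therefore compute the components of the fibre over the identity stably. Poincar\'e duality for parametrized spectra \cite{Kl} identifies the spectrum of sections with
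$$\hocolim_{y\in N_S}\ S^{-T_yN_S}\wedge\Sigma^{d-1}P(y,y_0)_+.$$
This is a Thom spectrum of rank $-1$ over the $2$-connected space $\Psi_{y_0}$. Hence its $\pi_0$ is $\bZ/2$, generated by $\eta$ times the bottom class. The bottom class is supported in a small disc, and comes from the generator of $\pi_{d-1}\Psi_y$ which maps to $\omega_S$. So the kernel is generated by $t_S$.

\nr{Step 2:} \emph{Stabilization carries $t_S$ to $t_{S'}$.}
The difference $\omega_{S'}\circ\eta-\omega_S\circ\eta$ is a sum of classes $[\bd(S^p\times S^q)^\circ]\circ\eta$. Rotating the factor $S^q$ gives a loop of based self-maps of $(S^p\times S^q)^\circ$. On the boundary sphere it is the generator of $\pi_1SO(d-1)$, which the $J$-homomorphism sends to $\eta$. So each of these classes comes from $\pi_1\cF_{S'}$, and vanishes in $\pi_0\cE_{S'}$.

\nr{Step 3:}
It follows that extension by the identity induces the stabilization maps in the statement. The FI-module $\la t\ra$ is the image of a map from the constant module $\bZ/2$ to $\ker(\pi_0\cE\to\pi_0\cF)$, so it lies in $\cP$. Since $B\pi_0\cE$ is good, so is $B(\pi_0\cE/\la t\ra)$, by Lemma \ref{lem:fib}(ii). We conclude as in Section \ref{sec:A}.
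\end{proof}

\subsection{Cancellation}
For $p=q$, the next result is due to Crowley--Sixt \cite[Theorem 1.1]{CS}, with a better bound. For $p<q$, Perlmutter \cite{Pe} proved cancellation under the connectivity assumptions recalled in the introduction.

\begin{theorem}\label{thm:cancel}
Let $M$ and $M'$ be closed, connected, smooth manifolds of dimension $d=p+q\geq5$, with $\pi_1(M)$ virtually polycyclic of Hirsch length $h$. Suppose that $M$ splits off $m(2r+h+1)$ connected summands $S^p\times S^q$. If $M\#g(S^p\times S^q)$ and $M'\#g(S^p\times S^q)$ are diffeomorphic for some $g$, then $M$ and $M'$ are diffeomorphic.
\end{theorem}

\begin{proof}
Remove discs to obtain $N_S$, with $|S|=c=2r+h+1$, and $N'$. We have a diffeomorphism $\chi\colon N'_I\to N_{S\sqcup I}$ relative to the boundary, for some $I$. It carries the standard pairs of $N'_I$ to an $I$-frame in the quadratic module $V'_{S\sqcup I}$ of the group $\Gamma^3$. Indeed, the required transvections are realized by conjugating elementary diffeomorphisms with a stabilization of $\chi$. By Lemma \ref{lem:trans}, we may assume that this frame is standard. The proof of Lemma \ref{lem:PD} then gives a homotopy equivalence $\psi\colon N'\to N_S$ relative to $\bd_0$, with $\psi\vee\id\simeq\tau\chi$ for a Torelli map $\tau$.

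The invariant $\kappa(\psi)=\psi\omega'-\omega_S$ stabilizes to $\kappa(\tau)$. By Lemma \ref{lem:crossed}(ii), it equals $\kappa(\tau_0)$ for a Torelli map $\tau_0$ of $N_S$. Replacing $\psi$ by $\tau_0^{-1}\psi$ makes it zero, so we may take $\psi$ to be the identity on the whole boundary. The stabilization of $\psi$ is now $\tau\chi$, for a Torelli element $\tau\in\pi_0\cE_{S\sqcup I}$.

Repeat this correction with $\kappa_1$, $\kappa_2$ and $\kappa_3$, using the Torelli subgroups of $\pi_0\cE$, $\Gamma^1$ and $\Gamma^2$ in turn. Each invariant is defined on $\psi$ once the earlier ones vanish. It obeys the same composition formula, commutes with stabilization, and is unchanged by precomposition with a diffeomorphism. At the end $\psi$ is trivial in the structure set, so it is homotopic to a diffeomorphism relative to the boundary. This extends over the discs.
\end{proof}

\subsection{Torelli groups}
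Let $\Tor_S\subseteq\Diff_\bd(N_S)$ be the subgroup of Torelli maps. The following result needs no assumption on $\pi_1(N)$.

\begin{theorem}\label{thm:torelli}
Let $d\geq5$. There is a number $b$, depending only on $k$ and $r$, such that $H_k(B\Tor_S;\bZ)$ is generated by the images of the groups $H_k(B\Tor_U;\bZ)$, for $U\subseteq S$ with $|U|\leq b$.
\end{theorem}

\begin{proof}
Take $c=2r-1$. The Torelli subgroup of $\Gamma^3$ is $\cP$-solvable by Lemma \ref{lem:surgery}, so $B\Tor$ is good by Proposition \ref{prop:kernel}. Fix $T$ with $|T|=c$, and consider the FI-modules $V^j_U=H_j(B\Tor_{T\sqcup U})$. In the spectral sequence of Lemma \ref{lem:stab}, $E^2_{s,j}$ is the $s$-th FI-homology of $V^j$.

Suppose that the degrees of the generators and relations of $V^j$ are bounded in terms of $j$ and $r$, for $j<k$. By \cite[Theorem A]{CE}, each $E^2_{s,j}$ then vanishes once $|U|$ exceeds a bound depending on $s$, $j$ and $r$. The abutment vanishes in degrees $\leq k+1$ for $|U|>r(k+1)$. Hence $E^2_{0,k}$ and $E^2_{1,k}$ vanish beyond a bound depending on $k$ and $r$. This bounds the degrees of the generators and relations of $V^k$, and the result follows by induction.
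\end{proof}

Our method proves that the stable values are attained, but does not compute them.

\begin{question}
Can the braids of \cite{HS} be used to determine the stable homology of the groups $\Aut_\bullet(M_g\la\ell\ra)$? Is there a stable range in Theorems A and B whose slope is independent of $p$ and $q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bak} A.~Bak, \emph{$K$-theory of forms}, Ann. of Math. Stud. 98, Princeton University Press, 1981.

\bibitem{BB} W.~D. Barcus and M.~G. Barratt, \emph{On the homotopy classification of the extensions of a fixed map}, Trans. Amer. Math. Soc. \textbf{88} (1958), 57--74.

\bibitem{BM} A.~Berglund and I.~Madsen, \emph{Rational homotopy theory of automorphisms of manifolds}, Acta Math. \textbf{224} (2020), 67--185.

\bibitem{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~T. Vre\'cica, and R.~T. \v Zivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2) \textbf{49} (1994), 25--39.

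\bibitem{CE} T.~Church and J.~S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017), 2373--2418.

\bibitem{CEF} T.~Church, J.~S. Ellenberg, and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem{CMNR} T.~Church, J.~Miller, R.~Nagpal, and J.~Reinhold, \emph{Linear and quadratic ranges in representation stability}, Adv. Math. \textbf{333} (2018), 1--40.

\bibitem{CS} D.~Crowley and J.~Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\bZ[\pi])$}, Forum Math. \textbf{23} (2011), 483--538.

\bibitem{DZ} E.~Dror and A.~Zabrodsky, \emph{Unipotency and nilpotency in homotopy equivalences}, Topology \textbf{18} (1979), 187--197.

\bibitem{Fr} N.~Friedrich, \emph{Homological stability of automorphism groups of quadratic modules and manifolds}, Doc. Math. \textbf{22} (2017), 1729--1774.

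\bibitem{GRW} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018), 215--264.

\bibitem{Go1} T.~G. Goodwillie, \emph{A multiple disjunction lemma for smooth concordance embeddings}, Mem. Amer. Math. Soc. \textbf{86} (1990), no.~431.

\bibitem{Go2} T.~G. Goodwillie, \emph{Calculus. II. Analytic functors}, $K$-Theory \textbf{5} (1991/92), 295--332.

\bibitem{GK} T.~G. Goodwillie and J.~R. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015), 651--674.

\bibitem{GKK} T.~G. Goodwillie, M.~Krannich, and A.~Kupers, \emph{Stability of concordance embeddings}, arXiv:2207.13216.

\bibitem{Gr} M.~Grey, \emph{On rational homological stability for block automorphisms of connected sums of products of spheres}, Algebr. Geom. Topol. \textbf{19} (2019), 3359--3407.

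\bibitem{HK} I.~Hambleton and M.~Kreck, \emph{Homotopy self-equivalences of 4-manifolds}, Math. Z. \textbf{248} (2004), 147--172.

\bibitem{HS} I.~Hambleton and K.~S\"ozer, \emph{Braidings of self-equivalences and bordism}, arXiv:2610.11110.

\bibitem{Jin} H.~Jin, \emph{Mapping class groups of simply connected closed spin 5-manifolds with no 2- and 3-torsion in homology}, arXiv:2608.26698.

\bibitem{Kl} J.~R. Klein, \emph{The dualizing spectrum. II}, Algebr. Geom. Topol. \textbf{7} (2007), 109--133.

\bibitem{Kr} M.~Krannich, \emph{A note on rational homological stability for automorphisms of manifolds}, arXiv:1903.09597.

\bibitem{LS} E.~Lindell and B.~Saleh, \emph{Representation stability for homotopy automorphisms}, arXiv:2105.11325.

\bibitem{LN} J.~Lobo Fernandes and V.~Nadig, \emph{Homological stability for moduli spaces of high-dimensional manifold triads}, arXiv:2612.29002.

\bibitem{MTW} I.~Madsen, L.~R. Taylor, and B.~Williams, \emph{Tangential homotopy equivalences}, Comment. Math. Helv. \textbf{55} (1980), 445--484.

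\bibitem{Six} \emph{Mapping class groups of simply connected 6-manifolds with torsion-free homology}, preprint, arXiv:2612.41263.

\bibitem{MK} B.~Mirzaii and W.~van der Kallen, \emph{Homology stability for unitary groups}, Doc. Math. \textbf{7} (2002), 143--166.

\bibitem{Pe} N.~Perlmutter, \emph{Homological stability for the moduli spaces of products of spheres}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5197--5228.

\bibitem{Qu} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Wa1} C.~T.~C. Wall, \emph{Classification problems in differential topology. II. Diffeomorphisms of handlebodies}, Topology \textbf{2} (1963), 263--272.

\bibitem{Wa2} C.~T.~C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem{Wa3} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second ed., Math. Surveys Monogr. 69, American Mathematical Society, 1999.

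\end{thebibliography}

\end{document}
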